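\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\sC{{\mathscr C}}
\def\R{{\mathbb R}}
\def\fg{{\mathfrak g}}
\def\fs{{\mathfrak s}}
\def\fc{{\mathfrak c}}
\def\reg{{\mathrm{reg}}}

\title[Leaf Closures and the Molino Sheaf]{The Closure of Singular Finsler Foliations\\ and the Smoothness of the Molino Sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the Molino--Alexandrino--Radeschi Theorem by weakening its hypothesis and sharpening its conclusion. The leaf closures of a singular Finsler foliation on a complete Finsler manifold form a singular Finsler foliation, and their tangent spaces are spanned by smooth local transverse Killing fields. For singular Riemannian foliations we then determine the exact obstruction to the smoothness of the Molino sheaf at a point: it is central, and it depends only on the infinitesimal foliation. This proves the strong Molino conjecture when the infinitesimal foliations are closed or homogeneous, when the structural Lie algebra has no abelian direct factor, and on manifolds of dimension at most seven. The general conjecture is reduced to a statement about round spheres, which remains open.
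\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove two extensions of the Molino--Alexandrino--Radeschi (MAR) Theorem, according to which the leaf closures of a singular Riemannian foliation (SRF) on a complete manifold again form an SRF. The first holds for all complete Finsler metrics, and it spans the closures by smooth vector fields that preserve the original foliation and its transverse metric. The second is a necessary and sufficient condition for the Molino sheaf of an SRF to be smooth at a point.

A \emph{singular foliation} $\cF$ of a connected manifold $M$ is a partition into connected immersed submanifolds, the leaves, whose tangent spaces are spanned by the module $\mathfrak X(\cF)$ of smooth vector fields tangent to all leaves. Given a Riemannian or Finsler metric, $\cF$ is called \emph{Riemannian} or \emph{Finsler} if a geodesic orthogonal to one leaf is orthogonal to every leaf it meets. We write $L_x$ for the leaf through $x$ and $\overline\cF$ for the family of leaf closures.

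Molino \cite{molino} described the leaf closures of a regular Riemannian foliation as the orbits of a locally constant sheaf $\sC$ of transverse Killing fields. For an SRF he extended this sheaf continuously across the singular strata, and he conjectured that both $\overline\cF$ and the sections of $\sC$ are smooth. Alexandrino and Radeschi proved the smoothness of $\overline\cF$ in \cite{ar1,ar2}. De Melo and Struchiner \cite{ms} shortened the proof. They lifted the linearized foliation to a frame bundle, as in \cite{aims}, and made the lift Riemannian by means of a connection constructed in \cite{ar2}.

The smoothness of $\sC$ is known as the \emph{strong Molino conjecture} \cite[p.~215]{molino}. It was proved for orbit-like foliations by Caramello \cite{car}, and for infinitesimally polar foliations by Caramello and dos Santos \cite{cs}, who record the general case as open. In both classes the infinitesimal foliations have closed leaves (for the second, see \cite[Thm.~1.4]{lt}). We show that this property alone suffices. Singular Finsler foliations were introduced by Alexandrino, Alves and Javaloyes \cite{aaj}, who related them to SRFs in the case of Randers metrics. We know of no earlier closure theorem for general singular Finsler foliations.

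From \cite{molino,aims,ms} we take the idea of forming closures in a space of frames. We do not put a connection or a metric on that space. Instead, we show that the closure of a lifted leaf is homogeneous under ambient diffeomorphisms, so that it is a submanifold by a theorem of Repov\v s--Skopenkov--\v S\v cepin and Wilkinson. The Finsler exponential map is only $C^1$ at the zero section. We get around this by centering it on \emph{another} leaf with the same closure.

The argument runs as follows:
\begin{itemize}
\item In Section \ref{sec:holonomy} we relate the geodesic flow to the action of leafwise isotopies on conormal vectors.
\item In Theorem \ref{thm:frames} we show that the closures of the lifted leaves are submanifolds.
\item In Theorem \ref{thm:closure} we prove that $\overline\cF$ is a singular Finsler foliation spanned by smooth transverse Killing fields. The proof does not use the MAR Theorem.
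\item In Theorem \ref{thm:sheaf} we show that the Molino sheaf of an SRF is smooth at $p$ if and only if the Molino sheaf of the infinitesimal foliation at $p$ is induced by linear Killing fields.
\item In Corollary \ref{cor:strong} we deduce the strong Molino conjecture for the classes listed in the abstract. We do not prove it in full; Remark \ref{rem:open} states what is missing.
\end{itemize}

\section{Finsler Foliations and Conormal Holonomy}\label{sec:holonomy}

This section collects the local tools. We construct adapted charts, and then study how conormal vectors move along the leaves.

Let $F$ be a Finsler metric on $M$, smooth and strongly convex off the zero section, not necessarily reversible, and both forward and backward complete. Write $|\xi|$ for the dual norm on $\pi:T^*M\to M$. Let $\Phi^t$ be the Hamiltonian flow of $H=\frac12|\cdot|^2$, fixing the zero section, and put
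\[
\exp^\pm=\pi\circ\Phi^{\pm1},\qquad \xi^\sharp=\partial H/\partial\xi\in TM .
\]
Then $\exp^\pm\xi=\gamma_v(\pm1)$, where $\gamma_v$ is the geodesic with initial velocity $v=\xi^\sharp$. The maps $v\mapsto\gamma_v(\pm1)$ are $C^1$ on $TM$ and smooth off the zero section \cite[Sec.~5.3]{bcs}. The Gauss Lemma says that, for $0\ne\xi\in T_a^*M$,
\begin{equation}\label{eq:gauss}
(\exp^\pm|_{T_a^*M})^*(\Phi^{\pm1}\xi)=\pm\, d_\xi(H|_{T_a^*M}).
\end{equation}

For a singular foliation $\cF$, let $N_x\subset T_x^*M$ be the annihilator of $T_xL_x$. The union $N$ of these spaces is closed in $T^*M$. The definition given in the Introduction takes the following form.

\begin{definition}[Singular Finsler Foliation]
A singular foliation $\cF$ is \emph{Finsler} if $N$ is invariant under $\Phi^t$.
\end{definition}

We fix such a foliation. A \emph{leafwise isotopy} is the flow $h_s$, $0\le s\le1$, of a compactly supported time-dependent field in $\mathfrak X(\cF)$. The maps $h_1$ form a group $D$ whose orbits are the leaves. A local diffeomorphism $\psi$ acts on covectors by $\psi_*\xi=\xi\circ d\psi^{-1}$, and $D$ preserves $N$. We use freely that a smooth map into $M$ with values in a leaf is smooth as a map into that leaf \cite{stefan}.

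\begin{lemma}\label{lem:chart}
Let $X_1,\dots,X_k\in\mathfrak X(\cF)$ be compactly supported fields giving a basis of $T_pL_p$, and let $\varphi_t$, $t\in\R^k$, be the time-one flow of $\sum t_iX_i$. There is an open neighborhood $W$ of $p$ such that, for all small $\epsilon>0$ and all $a\in W$ with $\dim L_a=k$, the map
\[
\chi_a^\pm(t,\xi)=\varphi_t(\exp^\pm\xi),\qquad \|t\|<\epsilon,\quad \xi\in N_a,\quad|\xi|<\epsilon,
\]
is a homeomorphism onto an open set $U_a^\pm$. It is a diffeomorphism over the complement of the plaque $P_a=\{\chi_a^\pm(t,0)\}$, and everywhere if $F$ is Riemannian. The function $\rho_a^\pm(\chi_a^\pm(t,\xi))=H(\xi)$ satisfies
\begin{equation}\label{eq:rho}
d\rho_a^\pm=\pm\varphi_{t*}\Phi^{\pm1}\xi\in N\qquad\text{at }\chi_a^\pm(t,\xi),\ \xi\neq0 .
\end{equation}
\end{lemma}

\begin{proof}
Work in coordinates near $p$. The map $\Theta(a,t,v)=\varphi_t(\gamma_{(a,v)}(\pm1))$ is $C^1$, and its differential in $(t,v)$ at $(a,0,0)$ is $\sum t_iX_i(a)\pm v$. The fiberwise Hessian of $H$ is positive definite and homogeneous of degree zero. Hence, uniformly in $a$, the map $\xi\mapsto\xi^\sharp$ is Lipschitz and
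\[
\langle\xi-\xi',\xi^\sharp-\xi'^\sharp\rangle\ge C\|\xi-\xi'\|^2,\qquad C>0.
\]
It follows that $m_a(t,\xi)=\sum t_iX_i(a)\pm\xi^\sharp$ is uniformly bi-Lipschitz on $\R^k\times N_a$. Indeed, pairing $m_a(t,\xi)-m_a(t',\xi')$ with $\xi-\xi'\in N_a$ bounds $\|\xi-\xi'\|$, and the bound on $\|t-t'\|$ follows.

By shrinking $W$ and $\epsilon$ we make the Lipschitz constant of $\chi_a^\pm-m_a$ as small as we like. So $\chi_a^\pm$ is bi-Lipschitz. It is open by invariance of domain, and its differential is invertible wherever it is smooth. Finally, both sides of \eqref{eq:rho} vanish on the $t$-directions, which are tangent to the leaves, and they agree on the $\xi$-directions by \eqref{eq:gauss}.
\end{proof}

For Riemannian metrics the next lemma is the equifocality property of \cite{at,lt}.

\begin{lemma}\label{lem:equifocal}
Let $h\in D$ and $\xi\in N$. Then $|h_*\xi|=|\xi|$, and $\exp^\pm(h_*\xi)$ lies in the leaf of $\exp^\pm\xi$.
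\end{lemma}

\begin{proof}
Assume $\xi\ne0$, and let $h_s$ be a leafwise isotopy generated by $X_s$, with $h_1=h$. The curve $\xi_s=h_{s*}\xi$ is a trajectory of the Hamiltonian $\eta\mapsto\eta(X_s)$, which vanishes on $N$. Thus $\dot\xi_s$ is symplectically orthogonal to every smooth curve in $N$ through $\xi_s$. Applied to the curve $\tau\mapsto\Phi^\tau\xi_s$, this gives $dH(\dot\xi_s)=0$.

Since $\Phi^{\pm1}$ is symplectic and preserves $N$, the curve $\Phi^{\pm1}\xi_s$ has the same orthogonality property. Put $c(s)=\exp^\pm\xi_s$. Testing against straight lines in $N_{c(s)}$ shows that $N_{c(s)}$ annihilates $\dot c(s)$.

Now fix $s_0$. The function $\rho^+_{c(s_0)}\circ c$ is continuous near $s_0$ and vanishes at $s_0$. By \eqref{eq:rho} it has zero derivative wherever it is nonzero. So it vanishes near $s_0$, which means that $c$ stays in the plaque of $c(s_0)$. By connectedness, $c$ lies in one leaf.
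\end{proof}

\begin{corollary}\label{cor:minimal}
If $b\in\overline{L_a}$, then $\overline{L_b}=\overline{L_a}$ and $\dim L_b=\dim L_a$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:chart} there are $\xi_n\to0$ in $N_b$ with $\exp^+\xi_n\in L_a$. Choose $h_n\in D$ taking $\exp^+\xi_n$ to $a$. By Lemma \ref{lem:equifocal}, the points $\exp^-(h_{n*}\Phi^1\xi_n)$ lie in $L_b$ and converge to $a$. Leaf closures are $D$-invariant, so the two closures coincide. The dimensions agree by lower semicontinuity.
\end{proof}

The following lemma recognizes the maps that act on $N$ as elements of $D$ do. Its local step is in the spirit of the bisubmersions of \cite{as}.

\begin{lemma}\label{lem:homotopy}
Let $\sigma:[0,1]\times S\to M$ be a smooth map, each of whose tracks $s\mapsto\sigma_s(z)$ lies in a leaf. Suppose that $\sigma_0$ is a submersion at $y$. Then there is $h\in D$ with $h(\sigma_0(y))=\sigma_1(y)$ and
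\[
\sigma_1^*(h_*\eta)=\sigma_0^*\eta\in T_y^*S\qquad\text{for all }\eta\in N_{\sigma_0(y)}.
\]
Moreover, $h$ is obtained by composing leafwise isotopies that move $\sigma_0(y)$ along the track of $y$.
\end{lemma}

\begin{proof}
Let $L$ be the leaf containing $c(s)=\sigma_s(y)$. Let $I$ be the open set of those $s$ for which $\sigma_s$ is transverse to $L$ at $y$, that is, for which $\sigma_s^*:N_{c(s)}\to T_y^*S$ is injective.

Fix $s_0\in I$, choose $\varphi_t$ at $c(s_0)$ as in Lemma \ref{lem:chart}, and put $\tilde\sigma_s(z,t)=\varphi_t(\sigma_s(z))$. For $s$ near $s_0$ this is a submersion at $\tilde y=(y,0)$. So the subspace $T=(d_{\tilde y}\tilde\sigma_s)^{-1}(TL)$ consists of the velocities of smooth curves in $\tilde\sigma_s^{-1}(L)$. This set does not depend on $s$, and hence neither does $T$.

Choose a small submanifold $S'$ through $\tilde y$ complementary to $\ker d_{\tilde y}\tilde\sigma_{s_0}\subset T$. The time-dependent field $\partial_s\tilde\sigma_s\circ(\tilde\sigma_s|_{S'})^{-1}$ is defined near $c(s_0)$ and is tangent to the leaves. After a cutoff, its flow $g_s\in D$ satisfies $g_s\circ\tilde\sigma_{s_0}=\tilde\sigma_s$ on $S'$ near $\tilde y$. For $\eta\in N_{c(s_0)}$, the covectors $\tilde\sigma_s^*(g_{s*}\eta)$ and $\tilde\sigma_{s_0}^*\eta$ agree on $T_{\tilde y}S'$ and vanish on $T$. They are therefore equal.

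Composing these local steps proves the assertion with $1$ replaced by any $s$ in the component $I_0$ of $0$ in $I$. Since $D$ preserves norms on $N$, there is $C>0$ with $\|\sigma_s^*\eta\|\ge C|\eta|$ for all $s\in I_0$ and $\eta\in N_{c(s)}$. As $N|_L$ is a vector bundle, this inequality passes to the closure of $I_0$. Hence $I_0=[0,1]$.
\end{proof}

\section{Closure of the Lifted Leaves}

In this section we lift the leaves to conormal frames and prove that the closures of the lifts are smooth.

For $x\in M$, consider the vector bundle $\pi:Q_x=\mathrm{Hom}(N_x,T^*M)\to M$. Local diffeomorphisms of $M$ act on it, and so vector fields lift to it. Let $e_x\in Q_x$ be the inclusion of $N_x$, and set
\[
\cO_x=\overline{D\cdot e_x}\subset Q_x .
\]
By Lemma \ref{lem:equifocal} and Corollary \ref{cor:minimal}, an element of $\cO_x$ over $b$ is a norm-preserving isomorphism $N_x\to N_b$. In particular $\pi:\cO_x\to M$ is proper, and its image is $\overline{L_x}$.

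\begin{definition}[Structural Map]
A diffeomorphism $\psi:U\to U'$ between open subsets of $M$ is \emph{structural} if $\psi_*(\cO_x|_U)=\cO_x|_{U'}$ for every $x\in M$.
\end{definition}

Structural maps form a pseudogroup containing $D$, and they preserve each leaf closure. Since $\psi_*e_x\in\cO_x$, they also preserve $N$ and the norm on $N$. In other words, they preserve $\cF$ and its transverse metric.

Let $u\in\cO_a$ lie over $b$. Take charts $\chi_a^\pm$ and $\chi_b^\pm$ from Lemma \ref{lem:chart} with the same $\epsilon$, built from flows $\varphi_t$ and $\varphi'_t$. Define the homeomorphism $\Psi_u^\pm:U_a^\pm\to U_b^\pm$ by
\begin{equation}\label{eq:psi}
\Psi_u^\pm\big(\varphi_t(\exp^\pm\xi)\big)=\varphi'_t(\exp^\pm u\xi).
\end{equation}

\begin{proposition}\label{prop:psi}
The map $\Psi_u^\pm$ is structural on $U_a^\pm\setminus P_a$. If $F$ is Riemannian, it is structural on all of $U_a^\pm$.
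\end{proposition}

\begin{proof}
On the stated domain $\Psi_u^\pm$ is a diffeomorphism. Suppose first that $u=h_{1*}e_a$ for a leafwise isotopy $h_s$. The homotopy
\begin{equation}\label{eq:sigma}
\sigma_s(t,\xi)=\varphi'_{st}\circ\varphi_{(1-s)t}\big(\exp^\pm h_{s*}\xi\big)
\end{equation}
joins $\chi_a^\pm$ to $\Psi_u^\pm\circ\chi_a^\pm$, and its tracks lie in leaves by Lemma \ref{lem:equifocal}. By Lemma \ref{lem:homotopy}, on each $N_z$ the map $(\Psi_u^\pm)_*$ agrees with some element of $D$. Elements of $\cO_x$ take their values in $N$, and $\cO_x$ is $D$-invariant. Hence $\Psi_u^\pm$ is structural.

A general $u$ is a limit of elements $u_n$ of this form. By \eqref{eq:psi}, $\Psi_{u_n}^\pm\to\Psi_u^\pm$ locally in $C^1$, and so the local inverses converge in $C^1$ as well. The result follows because each $\cO_x$ is closed.
\end{proof}

Call a subset $A$ of a manifold \emph{ambiently homogeneous} if, for any two of its points, there is a smooth diffeomorphism $U\to U'$ between neighborhoods which takes the first point to the second and $A\cap U$ onto $A\cap U'$. We use the following theorem: \emph{a locally compact, ambiently homogeneous subset of a smooth manifold is a smooth embedded submanifold}. The $C^1$ statement is due to Repov\v s, Skopenkov and \v S\v cepin \cite{rss}, and the $C^r$ statement for every $r$ to Wilkinson \cite[Sec.~1]{wilk}.

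\begin{theorem}\label{thm:frames}
For every $p\in M$, the sets $B=\overline{L_p}\subset M$ and $\cO_p\subset Q_p$ are closed embedded submanifolds, and $\pi:\cO_p\to B$ is a submersion.
\end{theorem}

\begin{proof}
\textbf{1) Every $c\in B$ is the image of $p$ under a structural map.}
If $B=L_p$, an element of $D$ will do. Otherwise choose a leaf $L'\subset B$ different from $L_p$, and choose $u\in\cO_p$ over $c$. Apply Lemma \ref{lem:chart} at $p$ and at $c$, obtaining neighborhoods $W$ and $W'$ and a common $\epsilon$.

By Corollary \ref{cor:minimal}, $L'$ accumulates at $p$. So there are arbitrarily small $\eta\in N_p\setminus\{0\}$ with $a=\exp^-\eta\in L'$. Take one with $|\eta|<\epsilon$, $a\in W$ and $b=\exp^-(u\eta)\in W'$. The map $\Psi_u^-$ is structural near $a$ and sends $a$ to $b$. Therefore $v=(\Psi_u^-)_*e_a$ is an element of $\cO_a$ over $b$. Since $\rho_c^-\circ\Psi_u^-=\rho_p^-$, formula \eqref{eq:rho} gives
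\[
v(\Phi^{-1}\eta)=\Phi^{-1}(u\eta).
\]
Hence $\Psi_v^+$ sends the point $p=\exp^+(\Phi^{-1}\eta)\in U_a^+\setminus P_a$ to $c$. It is structural near $p$ by Proposition \ref{prop:psi}.

\smallskip
\noindent\textbf{2) The sets $B$ and $\cO_p$ are ambiently homogeneous.}
For $B$ this follows from the first step. Let $K\subset\mathrm{GL}(N_p)$ be the fiber of $\cO_p$ over $p$. For $\kappa\in K$ we have $\cO_p\circ\kappa=\overline{D\cdot\kappa}\subset\cO_p$. So $K$ is a compact subsemigroup of $\mathrm{GL}(N_p)$, hence a subgroup, and $\cO_p\circ\kappa=\cO_p$.

Given $w\in\cO_p$, choose a structural map $\psi$ with $\psi(p)=\pi(w)$, and put $\kappa=\psi_*^{-1}w\in K$. The local diffeomorphism $q\mapsto\psi_*q\circ\kappa$ of $Q_p$ preserves $\cO_p$ and takes $e_p$ to $w$.

\smallskip
Both sets are closed, so both are submanifolds. The diffeomorphism just constructed covers $\psi$, so $\pi:\cO_p\to B$ has constant rank. Being surjective, it is a submersion.
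\end{proof}

\section{Closure of Singular Finsler Foliations}

We now differentiate the maps $\Psi_u^+$ with respect to $u$. This produces the vector fields that span $\overline\cF$.

\begin{definition}[Molino Field]
A smooth vector field on an open subset of $M$ is a \emph{Molino field} if its lift to $Q_x$ is tangent to $\cO_x$ for every $x$. Equivalently, its local flow is structural.
\end{definition}

Molino fields form a sheaf of Lie algebras which contains $\mathfrak X(\cF)$ and is invariant under $D$. They are tangent to all leaf closures. Their flows preserve $\cF$ and the norm on $N$, so they are foliated transverse Killing fields, at singular points as well as at regular ones.

Our first main result is the following.

\begin{theorem}\label{thm:closure}
Let $\cF$ be a singular Finsler foliation on a complete Finsler manifold $(M,F)$. Then:
\begin{enumerate}[i)]
\item every vector tangent to a leaf closure at a point $p$ extends to a Molino field on a neighborhood of $p$;
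\item $\overline\cF$ is a smooth singular Finsler foliation of $(M,F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $B=\overline{L_p}$. If $B=L_p$, the fields in $\mathfrak X(\cF)$ suffice. Otherwise choose $a\in B\setminus L_p$, and build all charts near $a$ from the same $\varphi_t$. Given $v\in T_aB$, Theorem \ref{thm:frames} provides a smooth curve $u_s\in\cO_a$ with $u_0=e_a$ whose projection $b_s$ has initial velocity $v$. The maps $\Psi_{u_s}^+$ form a smooth family of structural maps on $U_a^+\setminus P_a$, starting at the identity. Thus
\[
Z_v=\frac{d}{ds}\Big|_{s=0}\Psi_{u_s}^+
\]
is a Molino field on $U_a^+\setminus P_a$.

In the notation of the proof of Lemma \ref{lem:chart},
\[
Z_v(\chi_a^+(t,\xi))=\frac{d}{ds}\Big|_{s=0}\Theta\big(b_s,t,(u_s\xi)^\sharp\big).
\]
By homogeneity, $(u_s\xi)^\sharp$ and its $s$-derivative are $O(|\xi|)$. Since $\Theta$ is $C^1$ and $\Theta(b,0,0)=b$, we get $Z_v(q)\to v$ as $q\to a$.

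Let $v$ run through a basis of $T_aB$. The leaf $L_p$ accumulates at $a$ and misses $P_a$. So at some $q\in L_p$ near $a$ the fields $Z_v$ are smooth and give a basis of $T_qB$. Pushing them forward by an element of $D$ that takes $q$ to $p$ proves (i).

(ii) By Corollary \ref{cor:minimal} and Theorem \ref{thm:frames}, $\overline\cF$ is a partition into connected submanifolds. Cutting off the fields in (i) shows that it is a singular foliation. In particular its conormal set $N'\subset N$ is closed. It remains to show that $N'$ is invariant under $\Phi^t$.

Let $B$ be a leaf closure and $x\notin B$. A shortest geodesic from $B$ to $x$ starts orthogonally to $B$. So there is $\eta\in N_x$ with $\exp^-\eta\in B$ and $|\eta|=d(B,x)$. Lemma \ref{lem:equifocal} gives $d(B,h(x))\le d(B,x)$ for every $h\in D$. Thus $d(B,\cdot)$ is constant on leaves, and hence on leaf closures.

Now let $0\ne\xi\in N'_p$ with $p\in B$, and put $\gamma(\tau)=\pi(\Phi^\tau\xi)$. For small $\tau>0$, the orthogonal geodesic $\gamma|_{[0,\tau]}$ realizes the distance from $B$ \cite{aj}. It is therefore a shortest path from $p$ to $\overline{L_{\gamma(\tau)}}$, and the first variation formula gives $\Phi^\tau\xi\in N'$. The same argument for the reverse metric covers small $\tau<0$. So the set of times at which an orbit of $\Phi$ lies in $N'$ is open as well as closed.
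\end{proof}

\begin{remark}
A singular Finsler foliation need not be Riemannian for any metric. Take the origin and the concentric circles of a reversible, non-Euclidean Minkowski plane. For an SRF, the small leaves would be distance circles, and so asymptotic to ellipses.
\end{remark}

\section{Smoothness of the Molino Sheaf of an SRF}

In this section $F$ is a complete Riemannian metric, and we drop the superscript $+$. The maps $\Psi_u$ are now smooth across the plaque, and we determine how much of the Molino sheaf they generate.

We use the following facts from \cite[Chs.~5 and 6]{molino}; see also \cite[Sec.~3]{car} and \cite[Sec.~2]{cs}. Write $U_\reg$ for the set of points of $U$ on leaves of maximal dimension.

\begin{enumerate}[(M1)]
\item If $U$ is open and connected, then $U_\reg$ is open, connected and dense in $U$. For small $\epsilon$, the chart $\chi_p$ identifies $\cF|_{U_p}$ with the product of a ball in $\R^k$ and the restriction to a ball of the \emph{infinitesimal foliation} $\cF_p$. This is an SRF of the Euclidean space $V=N_p$. It is invariant under homotheties, and its leaves lie in spheres about the origin.
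\item For regular $x$, the orbit $D\cdot e_x$ consists of the linear holonomies of the leafwise paths starting at $x$. It is a leaf of Molino's lifted foliation. On $M_\reg$, the Molino sheaf $\sC$ consists of the transverse Killing fields whose lifts are tangent to the closures of these leaves. Thus it is the sheaf of Molino fields modulo leaf-tangent fields. For $w\in\cO_x$ over $y$, lifting gives an isomorphism $\sC_y\to T_w\cO_x/T_w(D\cdot w)$.
\item The sheaf $\sC$ extends to a locally constant sheaf on $M$ \cite[Lemma~6.5]{molino}. In particular it is constant on $U_\reg$ whenever $U$ is simply connected.
\end{enumerate}

Fix $p$ and put $U=U_p$. The algebra $\fg=\sC(U_\reg)$ is the stalk at $p$, and is isomorphic to the \emph{structural Lie algebra} of $\cF$. The sheaf is \emph{smooth at $p$} if each element of $\fg$ is represented by a smooth foliated field on a neighborhood of $p$. The strong Molino conjecture asserts that this holds at every point.

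We single out two subalgebras of $\fg$. The first, $\fs$, consists of the classes of Molino fields defined on all of $U$. The second, $\fc_p$, is the algebra of global sections of the Molino sheaf of $(V,\cF_p)$, extended to $U_\reg$ independently of $t$. It lies in $\fg$ because holonomies of $\cF|_U$ are holonomies of $\cF$.

Our second main result is the following.

\begin{theorem}\label{thm:sheaf}
Let $\cF$ be an SRF on a complete Riemannian manifold, and let $p$ be any point. Then:
\begin{enumerate}[i)]
\item $\fg=\fs+\fc_p$;
\item $\fc_p$ is central in $\fg$, and so $[\fg,\fg]\subset\fs$;
\item $\sC$ is smooth at $p$ if and only if every element of $\fc_p$ is represented by a linear Killing field of $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We may assume $V\neq0$. Build all charts centered in $W$ from the same $\varphi_t$. Choose a regular $\xi\in V$ with $0<|\xi|<\epsilon$, so small that the closed ball of radius $3|\xi|$ about $p$ lies in $W$. Put $x=\exp\xi$.

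Let $\cO'\subset\cO_x$ be the closure of the set of linear holonomies of leafwise paths from $x$ inside the slice $\{t=0\}$. The chart identifies $\cO'$ with the set $\cO_\xi$ of the foliation $\cF_p$. So $\cO'$ is a compact submanifold, by Theorem \ref{thm:frames}. By Proposition \ref{prop:psi} we have a smooth map
\[
m:\cO_p|_W\times\cO'\to\cO_x,\qquad m(u,w)=(\Psi_u)_*w .
\]
We claim that its image contains every point of $\cO_x$ over the open ball of radius $|\xi|$ about $x$.

Let $h_s$ be a leafwise isotopy with $d(x,h_1(x))<|\xi|$, and put
\[
\xi_s=\Phi^{-1}(h_{s*}\Phi^1\xi),\qquad c(s)=\pi(\xi_s).
\]
Then $\exp\xi_s=h_s(x)$. By Lemma \ref{lem:equifocal}, $|\xi_s|=|\xi|$ and $c$ is a path in $L_p$. In particular $d(p,c(1))<3|\xi|$. Extending $\dot c$ to a time-dependent leaf-tangent field, we obtain a leafwise isotopy $g_s$ with $g_s(p)=c(s)$. Set $u_s=g_{s*}e_p$ and $\xi'_s=u_s^{-1}\xi_s\in V$.

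By Lemma \ref{lem:equifocal} again, the square $(r,s)\mapsto\exp(u_r\xi'_s)$ lies in $L_x$. Its diagonal is the path $h_s(x)$. That path is therefore homotopic in $L_x$ to $s\mapsto\exp\xi'_s$ followed by $r\mapsto\exp(u_r\xi'_1)$. The first of these lies in the slice, so its linear holonomy $w$ belongs to $\cO'$. The second is a track of the homotopy \eqref{eq:sigma} built from $g_s$, so its linear holonomy is $(\Psi_{u_1})_*$ by Lemma \ref{lem:homotopy}. Holonomy along a regular leaf depends only on the homotopy class, and so
\[
h_{1*}e_x=m(u_1,w).
\]
The pairs $(u_1,w)$ obtained in this way stay in a compact subset of the domain of $m$. Passing to limits proves the claim.

By Sard's theorem, $m$ is a submersion at some point $(u,w)$. So is $(\Psi_u)_*^{-1}\circ m$, whose value there is $w$. Its derivatives in the first variable are the values at $w$ of the lifts of the fields
\[
\frac{d}{ds}\Big|_{s=0}\Psi_u^{-1}\circ\Psi_{u(s)},\qquad u(s)\in\cO_p,\quad u(0)=u .
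\]
These are Molino fields defined on all of $U$. Its derivatives in the second variable fill $T_w\cO'$. By (M2) and (M3) for $\cF_p$, this space is spanned by lifts of leaf-tangent fields and of representatives of $\fc_p$. Thus $\fs+\fc_p$ maps onto $T_w\cO_x/T_w(D\cdot w)$, and (i) follows from (M2) and (M3) for $\cF$.

\smallskip
(ii) Let $Y$ be any transverse field defined on all of $U_\reg$, for instance an element of $\fg$. The function $\eta\mapsto\eta(Y)$ on $N|_{U_\reg}$ is invariant under the linear holonomies of $\cF|_U$, and hence under their limits. It is therefore invariant under the flow of a local representative $Z$ of an element of $\fc_p$. This says that $[Z,Y]$ is tangent to the leaves. So $\fc_p$ is central, and (i) gives $[\fg,\fg]=[\fs,\fs]\subset\fs$.

\smallskip
(iii) Suppose that $\sC$ is smooth at $p$. Take a smooth representative of an element of $\fc_p$, and let $Y$ be its $V$-component along $\{t=0\}$. Then $Y$ is smooth near $0\in V$ and represents the same element. We have $\langle Y(\xi),\xi\rangle=0$ at regular points, and hence everywhere. So $Y(0)=0$ and $A=d_0Y$ is skew-symmetric.

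The radial field of $V$ is foliated, so it commutes with $\fc_p$ by the argument in (ii). Consequently
\[
\lambda^{-1}Y(\lambda\xi)-Y(\xi)\in T_\xi\cF_p
\]
for small regular $\xi$ and $0<\lambda\le1$. Letting $\lambda\to0$ shows that $A$ represents our element near the origin. By homothety invariance it does so on all of $V_\reg$.

For the converse, by (i) it suffices to show that a linear field $A$ representing an element of $\fc_p$ is foliated on all of $V$. Let $N$ now denote the conormal set of $\cF_p$. The field $A$ is tangent to the closures of the regular leaves, which are compact subsets of $V_\reg$. So its flow preserves $V_\reg$ and $N|_{V_\reg}$.

The set $N|_{V_\reg}$ is dense in $N$. Indeed, let $y\in V$. By (M1) at $y$, for a dense set of small $\eta\in N_y$ the covector $\Phi^\tau\eta$ lies over $V_\reg$ for all $0<\tau\le1$, and it tends to $\eta$ as $\tau\to0$. Thus the flow of $A$ preserves $N$, and hence $\cF_p$.
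\end{proof}

The criterion can be verified in many cases.

\begin{corollary}\label{cor:strong}
Let $\cF$ be an SRF on a complete Riemannian manifold $M$. The strong Molino conjecture holds for $\cF$ under any one of the following conditions:
\begin{enumerate}[a)]
\item each infinitesimal foliation has closed leaves or is homogeneous;
\item more generally, each $T\cF_p$ is spanned by $T\cF'$ and the fundamental fields of $G$, where $\cF'$ is an SRF of $V$ with closed leaves and $G\subset\mathrm O(V)$ is a connected Lie subgroup, not necessarily closed, that permutes the leaves of $\cF'$;
\item the structural Lie algebra has no nonzero abelian direct factor;
\item the regular leaves have dimension at most $3$ or codimension at most $3$.
\end{enumerate}
In particular, it holds whenever $\dim M\le7$.
\end{corollary}

\begin{proof}
(a), (b) Case (a) is case (b) with $G$ trivial or with $\cF'$ the foliation by points. For (b), choose $\xi\in V$ regular for both foliations and such that its $\cF'$-leaf $L'$ has trivial holonomy; such points are residual. The leaf $L'$ is compact. Transporting $e_\xi$ along paths in $L'$ defines a smooth map $\lambda:L'\to D\cdot e_\xi$, where $D$ and $e_\xi$ refer to $\cF_p$.

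A path in a leaf of $\cF_p$ is homotopic in that leaf to a concatenation of paths in $\cF'$-leaves and paths in $G$-orbits. Since $G$ preserves $\cF'$, it follows that $D\cdot e_\xi=G\cdot\lambda(L')$. Hence $\cO_\xi=\overline G\cdot\lambda(L')$.

The elements of $G$ are structural for $\cF_p$, and so are their limits. Thus the Lie algebra of $\overline G$ consists of linear Molino fields. By Sard's theorem and equivariance, the surjection $\overline G\times L'\to\cO_\xi$ is a submersion at some point $(1,y)$. By (M2), these linear fields represent all of $\fc_p$, and Theorem \ref{thm:sheaf}(iii) applies.

(c) The hypothesis means that the center of $\fg$ lies in $[\fg,\fg]$. By Theorem \ref{thm:sheaf}, $\fc_p\subset\fs$ and $\fg=\fs$.

(d) An SRF of a round sphere with leaves of dimension at most $3$ is homogeneous \cite{rad}. Hence $\fc_p$ is represented by linear Killing fields whenever the leaves of $\cF_p$ have dimension at most $3$. This settles the first case.

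Suppose that the codimension is at most $3$ and that $\fc_p\ne0$. Choose a regular unit vector $\xi\in V$ at which some element of $\fc_p$ is nonzero. Its leaf closure $B$ has larger dimension than the leaf, so $B$ has codimension at most $1$ in the unit sphere.

Choose $Y_1,\dots,Y_r\in\fc_p$ giving a basis of $T_\xi B/T_\xi\cF_p$. Their inner products are constant on leaves, and hence on $B$. So they form a frame of $TB/T\cF_p$. They are foliated, and they commute by Theorem \ref{thm:sheaf}(ii). The dual forms $\alpha_i$ on $B$, which vanish on the leaves, are therefore closed. If $b_1(B)\le1$, the periods of $\alpha_1$ are discrete. Then $\alpha_1$ integrates to a submersion from $B$ to a line or a circle which is constant on a dense leaf. This is impossible, so $b_1(B)\ge2$.

In particular $B$ is not the whole sphere. It is a compact codimension-one leaf of an SRF of the sphere, and hence an isoparametric hypersurface. M\"unzner \cite{mun} showed that the number $g$ of its distinct principal curvatures is $1,2,3,4$ or $6$, and that $\dim H^1(B;\mathbb Z_2)\ge2$ only if all of them are simple. So $\dim B=g$. If $g=6$, then $B$ is a finite quotient of $\mathrm{SO}(4)$ by \cite{dn}, which contradicts $b_1(B)\ge2$. Thus $\dim B\le4$, the leaves of $\cF_p$ have dimension at most $3$, and we are back in the first case.
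\end{proof}

\begin{remark}\label{rem:open}
The cone over an SRF of a round sphere is its own infinitesimal foliation at the origin. So, by Theorem \ref{thm:sheaf}, the strong Molino conjecture is \emph{equivalent} to the following statement: the Molino sheaf of every SRF of a round sphere is induced by Killing fields of the sphere. We have not been able to prove or disprove this. By the proof of Corollary \ref{cor:strong}, a counterexample would be inhomogeneous and have non-closed leaves, and its regular leaves would have dimension at least $4$ and codimension at least $3$ in the sphere.
\end{remark}

\end{document}
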